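\documentclass{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{maintheorem}[lemma]{Main Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{fact}[lemma]{Fact}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{example}[lemma]{Example}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{question}[lemma]{Question}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Mcal}{\mathcal M}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}

\title[Tutte's theorem for products of trees]{Tutte's theorem for products of trees and ascending chains of irreducible lattices}
\author{Claude}
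\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A lattice in $\Aut(T_{d_1})\times\cdots\times\Aut(T_{d_n})$, where $T_d$ is the regular tree of valency $d\geq3$, is \emph{irreducible} if its projection to each factor is non-discrete. Caprace and Vast recently found infinite ascending chains of irreducible vertex-transitive lattices for certain even valencies, and asked whether such chains exist for all valencies.

We show that the answer is negative. In a product of $n$ trivalent trees, the vertex stabilizers of an irreducible vertex-transitive lattice have order bounded in terms of $n$, with no hypothesis on the local actions. For two trees, and for any even number of trees, this is the only exception: ascending chains exist as soon as one valency is at least $4$. For an odd number of trees they exist as soon as one valency is at least $6$.
\end{abstract}

\maketitle

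\section{Introduction}

The study of discrete groups acting on the trivalent tree goes back to Tutte \cite{T1}, \cite{T2}, who showed that a finite vertex stabilizer of an arc-transitive group has order at most $48$. Transitivity on vertices is not enough for such a bound, see \cite{D}. Moreover, Bass and Kulkarni \cite{BK} proved that the automorphism group of each regular tree $T_d$, $d\geq3$, contains infinite ascending chains of cocompact lattices.

Direct products of these chains give chains in every product of trees, so in a product the problem is interesting only for irreducible lattices.

\begin{definition}\label{deflattice}
Let $X_1,\dots,X_n$ be connected locally finite graphs. A \emph{lattice on} $X_1\times\cdots\times X_n$ is a subgroup $\Gamma$ of $\Aut(X_1)\times\cdots\times\Aut(X_n)$ which has finite stabilizers and finitely many orbits on the vertices of the product. It is \emph{irreducible} if each projection $\pr_i(\Gamma)\leq\Aut(X_i)$ is non-discrete, that is, has infinite vertex stabilizers.
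\end{definition}

For regular trees these are the cocompact lattices, and irreducibility has the same meaning as in \cite{CV}.

Finiteness theorems for irreducible lattices were obtained by Glasner \cite{Gla}, by Burger and Mozes \cite{BM2}, and by Caprace and Le Boudec \cite{CLB}. In particular, \cite[Theorem E]{CLB} bounds the vertex stabilizers of vertex-transitive lattices with $2$-transitive local actions. Some restriction is necessary. Caprace and Vast \cite{CV} used affine arithmetic groups to construct ascending chains of irreducible vertex-transitive lattices for the valencies $(2q,2q)$, where $q\geq3$ is a prime power, and for certain valencies $(2q_1,\dots,2q_n)$, where the $q_i$ are powers of one prime. At the end of Section 5 of their paper they leave the following problem open.

\begin{question}[\cite{CV}]\label{CVquestion}
Is there an infinite ascending chain of irreducible vertex-transitive lattices on $T_{d_1}\times\cdots\times T_{d_n}$ for every $n$-tuple of integers $d_i\geq3$?
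\end{question}

This paper has two aims. The first is to answer Question \ref{CVquestion} in the negative, by proving an analogue of Tutte's theorem for products of trivalent trees. Irreducibility takes the place of arc-transitivity, and nothing is assumed about the local actions. The essential case is that of an intransitive local action of order $2$. It is not covered by the finiteness theorems above, and it is precisely the case in which there is no bound for a single tree.

The second aim is to construct chains for the other valencies. We do this by coupling a fixed irreducible lattice with a tower of lattices on a single graph. For an even number of trees the two results determine exactly the valencies for which chains exist.

\section{Basic notions and results}\label{sec2}

We begin with the known facts which we need, and then state our results.

All graphs are simple and locally finite. A \emph{chain} means an infinite strictly ascending sequence of subgroups. The \emph{local action} of a group at a vertex $w$ is the permutation group induced by the stabilizer of $w$ on the neighbours of $w$. For a group $K$ we write $K'$ for the derived subgroup, $\gamma_3(K)=[K',K]$, $Z_2(K)$ for the second centre, and $K^4$ for the subgroup generated by the fourth powers.

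\begin{remark}\label{covolume}
Normalize the Haar measure of $\prod\Aut(T_{d_i})$ so that vertex stabilizers have measure $1$. A vertex-transitive lattice $\Gamma$ then has covolume $1/|\Gamma_v|$. Along a chain of vertex-transitive lattices the orders $|\Gamma_v|$ strictly increase.
\end{remark}

\begin{fact}[Tutte \cite{T1}, \cite{T2}; see also \cite{DM}]\label{tutte}
Let $\Delta\leq\Aut(T_3)$ be vertex-transitive, with finite vertex stabilizers and transitive local action. Then $|\Delta_w|\leq48$.
\end{fact}

We quote the next result in the form given by Maru\v si\v c and Nedela \cite{MN}. It goes back to Glauberman \cite{Glau} and Djokovi\'c \cite{D}.

\begin{fact}\label{concentric}
Let $P$ be generated by involutions $x_1,\dots,x_m$ such that $|\langle x_i,\dots,x_j\rangle|=2^{j-i+1}$ for $i\leq j$. Suppose that $x_i\mapsto x_{i+1}$ extends to an isomorphism $\langle x_1,\dots,x_{m-1}\rangle\to\langle x_2,\dots,x_m\rangle$. Then there is an integer $e$, with $2m/3\leq e\leq m$, such that
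\[
[x_i,x_j]=1\ \text{ if } |j-i|<e,\qquad
[x_i,x_j]\in\langle x_{m-e+i},\dots,x_{j+e-m}\rangle\ \text{ if } j-i\geq e.
\]
In particular, the $2e-m\geq m/3$ consecutive generators $x_{m-e+1},\dots,x_e$ are central, and the subgroup which they generate contains $P'$.
\end{fact}

\begin{fact}[{\cite[Proposition 1.2]{BM}}]\label{both}
If one projection of a lattice on $T_{d_1}\times T_{d_2}$, $d_i\geq 3$, is discrete, then so is the other.
\end{fact}

Lattices on two trees can be defined by quadratic relations, as follows.

\begin{fact}[{\cite[Section 4]{C}, \cite{R}}]\label{presentation}
Let $A,B$ be disjoint finite sets, and let $r:A\times B\to B\times A$ be a map such that $r(a,x)=(x',a')$ implies $r(a,x')=(x,a')$ and $r(a',x)=(x',a)$. Let $G$ be the group with generators $A\cup B$ and defining relations $u^2=1$ for $u\in A\cup B$, and $ax=x'a'$ whenever $r(a,x)=(x',a')$.

Then the Cayley graph of $G$ is the Cartesian product of two trees $T_A$ and $T_B$, of valencies $|A|$ and $|B|$, and $G$ is a vertex-transitive lattice on $T_A\times T_B$. The vertices of $T_B$ are the cosets $w\langle A\rangle$, where $w$ runs over the reduced words in $B$.
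\end{fact}

\begin{example}[Radu \cite{R}]\label{radu}
Let $A=\{a,b,c\}$ and $B=\{x,y,z\}$, with the relations
\[
\begin{array}{lll}
ax=xa, & ay=ya, & az=zb,\\
bx=xb, & by=yc, & bz=za,\\
cx=zc, & cy=yb, & cz=xc.
\end{array}
\]
The resulting group $G$ is an irreducible vertex-transitive lattice on $T_3\times T_3$. We include a proof of its irreducibility in Lemma \ref{raduirreducible}. Its local action on $T_B$ has order $2$.
\end{example}

\begin{maintheorem}\label{main}
Let $n\geq2$ and $d_1,\dots,d_n\geq3$. Consider the following conditions on the product $T_{d_1}\times\cdots\times T_{d_n}$.
\begin{enumerate}
\item\label{m1} $d_1=\cdots=d_n=3$.
\item\label{m2} The vertex stabilizers of its irreducible vertex-transitive lattices have bounded order. Equivalently, the covolumes of these lattices have a positive lower bound.
\item\label{m3} It has no chain of irreducible vertex-transitive lattices.
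\end{enumerate}
Then \eqref{m1} $\Longrightarrow$ \eqref{m2} $\Longrightarrow$ \eqref{m3}. If $n$ is even, the three conditions are equivalent. If $n$ is odd, all three fail whenever some $d_i\geq6$.
\end{maintheorem}

\begin{corollary}\label{twotrees}
There is a chain of irreducible vertex-transitive lattices on $T_{d_1}\times T_{d_2}$ if and only if $(d_1,d_2)\neq(3,3)$. On $T_3\times T_3$ every irreducible vertex-transitive lattice satisfies $|\Gamma_v|\leq48^6$.
\end{corollary}

Section \ref{sec3} concerns a single trivalent tree. In Section \ref{sec4} we prove the implication \eqref{m1} $\Longrightarrow$ \eqref{m2}, with an explicit bound. The chains are constructed in Section \ref{sec5}. There we also show that vertex-transitivity cannot be weakened: $T_3\times T_3$ has a chain of irreducible lattices with two vertex orbits.

Our results do not complete the classification for an odd number of trees.

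\begin{question}
Are the three conditions of Theorem \ref{main} also equivalent when $n$ is odd and the largest valency is $4$ or $5$?
\end{question}

\section{Alternating lines and combinatorics in the vertex stabilizers}\label{sec3}

In this section $T=T_3$. We show that the large finite vertex stabilizers are rigid in two ways. A tree automorphism which normalizes such a stabilizer, and respects the associated matching, acts on it almost trivially. Also, the derived subgroup of the stabilizer does not change when we pass to a normal subgroup whose stabilizer has small index.

\begin{lemma}\label{moves}
Let $N\leq\Aut(T)$ be normalized by a vertex-transitive group, and suppose that its vertex stabilizers are nontrivial. Then the local action of $N$ at every vertex is nontrivial.
\end{lemma}

\begin{proof}
If the local action is trivial at one vertex, then it is trivial at all of them. An element which fixes a vertex then fixes $T$, by connectedness.
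\end{proof}

\begin{definition}
Let $\Mcal$ be a perfect matching of $T$. We call the edges in $\Mcal$ \emph{thin} and the other edges \emph{thick}. Thus each vertex lies on one thin edge and two thick edges. A path is \emph{alternating} if its edges are alternately thin and thick. We write $\Aut(T,\Mcal)$ for the group of automorphisms which preserve $\Mcal$.
\end{definition}

\begin{lemma}\label{matching}
Let $\Delta\leq\Aut(T)$ be vertex-transitive, with finite vertex stabilizers of order greater than $48$. Then each $\Delta_w$ fixes exactly one neighbour $w^*$ of $w$, and the edges $\{w,w^*\}$ form a $\Delta$-invariant perfect matching.
\end{lemma}

\begin{proof}
By Fact \ref{tutte} and Lemma \ref{moves}, the local action has order $2$. We have $\Delta_w\leq\Delta_{w^*}$, and the two groups have the same order. They are therefore equal, and $w^{**}=w$.
\end{proof}

\begin{notation}\label{line}
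Until the end of this section we fix a perfect matching $\Mcal$ and a vertex $w_0$. Let $\Delta\leq\Aut(T,\Mcal)$ have finite vertex stabilizers, and be normalized by a vertex-transitive subgroup $H$ of $\Aut(T,\Mcal)$. We put $P=\Delta_{w_0}$ and assume that $P\neq1$.

Choose a thin edge $\{w_0,w_1\}$, a thick edge $\{w_1,w_2\}$, and $\tau\in H$ with $\tau w_0=w_2$. The rule $w_{j+2}=\tau w_j$ defines an alternating line $(w_j)_{j\in\Z}$. For $i\leq j$ we denote by $\Delta_{[i,j]}$ the pointwise stabilizer in $\Delta$ of the path $w_{2i},\dots,w_{2j}$.
\end{notation}

The argument in the next lemma is classical, cf.\ Sims \cite{S}.

\begin{lemma}\label{generators}
We have $|P|=2^m$ for some $m\geq1$. For each $j\in\Z$ the group $\Delta_{[j-m,j-1]}$ has order $2$, and its generator $x_j$ satisfies $\tau x_j\tau^{-1}=x_{j+1}$. The elements $x_1,\dots,x_m$ generate $P$ and satisfy the hypotheses of Fact \ref{concentric}.
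\end{lemma}

\begin{proof}
Conjugation by $\tau$ takes $\Delta_{[i,j]}$ to $\Delta_{[i+1,j+1]}$, so the order of $\Delta_{[i,j]}$ is a function $o(j-i)$ of $j-i$. The subgroups $\Delta_{[i-1,j]}$ and $\Delta_{[i,j+1]}$ have index at most $2$ in $\Delta_{[i,j]}$, because prolonging an alternating path by two edges involves one choice between two thick edges.

Let $m$ be least such that $o(m)=o(m+1)$. Lemma \ref{moves} gives $m\geq1$. The group
\[
S=\Delta_{[0,m]}=\Delta_{[0,m+1]}=\Delta_{[1,m+1]}
\]
is normalized by $\tau$, so it is the pointwise stabilizer in $\Delta$ of the whole line. Moreover $o(s)=2^{m-s}|S|$ for $0\leq s\leq m$.

If $j-i\leq m-2$, then $\Delta_{[i-1,j]}$ and $\Delta_{[i,j+1]}$ have index $2$ in $\Delta_{[i,j]}$, and their intersection has index $4$. Hence they generate $\Delta_{[i,j]}$. Put $Y_j=\Delta_{[j-m,j-1]}$. Induction on $j-i$ gives
\begin{equation}\label{intervals}
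\langle Y_i,\dots,Y_j\rangle=\Delta_{[j-m,i-1]}\qquad(0\leq j-i\leq m-1).
\end{equation}
In particular, $P=\langle Y_1,\dots,Y_m\rangle$.

The group $S$ has index $2$ in every $Y_j$, so it is normalized by $P$. It is also normalized by $\tau$, and so it fixes the union of all $\langle P,\tau\rangle$-translates of the line. The group $\langle P,\tau\rangle$ contains $\Delta_{w_j}$ for every $j$, and $\Delta_{w_j}$ interchanges the two thick edges at $w_j$. Thus the union contains all edges at each of its vertices, and it equals $T$. Therefore $S=1$, and the lemma follows from \eqref{intervals}.
\end{proof}

By Fact \ref{concentric}, the group $P'$ is central in $P$ and elementary abelian. The quotient $P/P'$ is elementary abelian too, so $P^4=1$.

\begin{lemma}\label{rigidity}
Suppose that $g\in\Aut(T,\Mcal)$ fixes $w_0$ and normalizes $P$. Then
\[
[P,g]\leq P'\qquad\text{and}\qquad[P',g]=1.
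\]
\end{lemma}

\begin{proof}
Let $1\leq j\leq m$. Consider the alternating paths through $w_0$ which have $2(j-1)$ edges on the side beginning with the thin edge, and $2(m-j)$ edges on the other side. There are $2^{m-1}$ of them. One is $w_{2(j-m)},\dots,w_{2(j-1)}$, and its stabilizer in $P$ is $\langle x_j\rangle$, which has index $2^{m-1}$. So $P$ is transitive on these paths.

Since $g$ also permutes them, we can write $g=pg_0$, where $p\in P$ and $g_0$ fixes the chosen path. Then $g_0$ normalizes $\langle x_j\rangle$, and hence
\[
gx_jg^{-1}=px_jp^{-1}.
\]
Thus $g$ takes each $x_j$ to a $P$-conjugate. It therefore acts trivially on $P/P'$, and it commutes with every $x_j$ which is central in $P$. By Fact \ref{concentric}, these central generators generate a subgroup containing $P'$.
\end{proof}

\begin{lemma}\label{samederived}
Suppose that $\Delta$ is vertex-transitive. Let $N$ be a normal subgroup of $\Delta$, and put $Q=N_{w_0}$. If $|P:Q|^3<|P|$, then $Q'=P'$.
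\end{lemma}

\begin{proof}
We take $H=\Delta$ in Notation \ref{line}, so that $\tau\in\Delta$. Write $|P:Q|=2^r$, where $3r<m$, and use bars for images in $\Delta/N$.

The subgroups $\langle\bar x_1,\dots,\bar x_s\rangle$, $0\leq s\leq m$, increase inside the group $\bar P$ of order $2^r$. So for some $s\leq r$ the element $\bar x_{s+1}$ lies in $R=\langle\bar x_1,\dots,\bar x_s\rangle$. Then $\bar\tau R\bar\tau^{-1}\leq R$, and equality holds because $R$ is finite. It follows that $R=\bar P$, and that any $s$ consecutive elements $\bar x_j$ generate $\bar P$.

Since $s<m/3$, Fact \ref{concentric} provides $s$ consecutive generators which are central in $P$. Thus $P=QZ(P)$, which gives $P'=Q'$.
\end{proof}

\section{Irreducible lattices on products of trivalent trees}\label{sec4}

In this section $X_1,\dots,X_n$ are trivalent trees, $n\geq2$, and $\Gamma$ is a vertex-transitive lattice on their product. We fix a vertex $v=(v_1,\dots,v_n)$ and put
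\[
F=\Gamma_v,\qquad F_i=\pr_i(F),\qquad \kappa=48\cdot6^{\,n-2}.
\]

\begin{theorem}\label{bound}
If $\pr_i(\Gamma)$ is non-discrete, then $|F_i|\leq\kappa^{3(n-1)}$. In particular, if $\Gamma$ is irreducible, then
\[
|\Gamma_v|\leq\kappa^{3n(n-1)}.
\]
\end{theorem}

We need some notation and two lemmas.

\begin{notation}
Let $\Lambda_j$ be the subgroup of $\Gamma$ which fixes $v_l$ for all $l\neq j$. It is transitive on the vertices of $X_j$, and the stabilizer of $v_j$ in it is $F$. We call the index $j$ \emph{large} if $|F_j|>\kappa$, and \emph{small} otherwise. For large $j$, Lemma \ref{matching}, applied to $\pr_j(\Lambda_j)$, gives a perfect matching $\Mcal_j$ of $X_j$. The group $F$ interchanges the two thick edges at $v_j$.
\end{notation}

A vertex-transitive group acting on a connected graph is generated by a vertex stabilizer together with elements which take that vertex to each of its neighbours. We use this repeatedly. For instance, it shows that the stabilizer of $v_i$ in $\Gamma$ is finitely generated, and that it is generated by the groups $\Lambda_j$, $j\neq i$.

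\begin{lemma}\label{preserved}
If $j$ is large, then the whole group $\pr_j(\Gamma)$ preserves $\Mcal_j$.
\end{lemma}

\begin{proof}
Let $\Lambda^*$ consist of the elements of $\Lambda_j$ which fix all neighbours of $v_l$ for every $l\neq j$. This subgroup is normal in $\Lambda_j$, of index at most $6^{n-1}\leq\kappa$. Hence $\pr_j(F\cap\Lambda^*)\neq1$. By Lemma \ref{moves}, for every vertex $w$ of $X_j$ the only neighbour of $w$ fixed by $\Lambda^*_w$ is $w^*$.

Let $g\in\Gamma$ take $v$ to a neighbour in a direction $l\neq j$. The group $\Lambda^*$ fixes all coordinates of $gv$ other than the $j$-th, so $g^{-1}\Lambda^*g\leq\Lambda_j$. Therefore $g^{-1}\Lambda^*_{gw}\,g$ fixes $w^*$. The only neighbour of $w$ fixed by this group is $g^{-1}((gw)^*)$. Thus $(gw)^*=g(w^*)$, and $g$ preserves $\Mcal_j$. Such elements $g$, together with $\Lambda_j$, generate $\Gamma$.
\end{proof}

\begin{lemma}\label{secondcentre}
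Suppose that $|F_i|>\kappa^{3(n-1)}$, and let $K$ be the stabilizer of $v_i$ in $\pr_i(\Gamma)$. Then $F_i'$ is central in $K$, and there is an element $a\in F_i$ which interchanges the thick edges at $v_i$ and satisfies $[a,K]\leq F_i'$.
\end{lemma}

\begin{proof}
The index $i$ is large, so $K$ preserves $\Mcal_i$. Let $N$ consist of the elements of $\Lambda_i$ which act trivially on $X_j$ for every small $j$, and which fix the neighbours of $v_j$ for every large $j\neq i$. Then $N$ is normal in $\Lambda_i$, and $|F:F\cap N|\leq\kappa^{n-1}$. Put
\[
P=F_i,\qquad Q=\pr_i(F\cap N).
\]
These are the stabilizers of $v_i$ in $\pr_i(\Lambda_i)$ and in $\pr_i(N)$, and $|P:Q|^3<|P|$. Lemma \ref{samederived} gives $Q'=P'$. Consequently,
\begin{equation}\label{between}
R'=P'\quad\text{whenever }Q\leq R\leq P.
\end{equation}

We claim that $K$ is generated by elements $g$ which satisfy
\begin{equation}\label{central}
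[Q,g]\leq P'\qquad\text{and}\qquad[P',g]=1.
\end{equation}
The elements of $P$ satisfy \eqref{central}. As $K$ is generated by the groups $\pr_i(\Lambda_j)$, $j\neq i$, it is enough to treat each of these groups.

\emph{Case 1. The index $j$ is small.} The group $\Delta=\pr_i(\Lambda_i\cap\ker\pr_j)$ is normal in the vertex-transitive group $\pr_i(\Lambda_i)$. The stabilizer of $v_i$ in $\Delta$ is $R=\pr_i(F\cap\ker\pr_j)$, and $Q\leq R\leq P$. We have
\[
F\cap\ker\pr_j=\Lambda_j\cap\ker\pr_j,
\]
so $R$ is normalized by $\pr_i(\Lambda_j)$. By Lemma \ref{rigidity} and \eqref{between}, every element of $\pr_i(\Lambda_j)$ satisfies \eqref{central}.

\emph{Case 2. The index $j$ is large.} Let $\varepsilon$ be an edge of $X_j$ at $v_j$, and let $\Lambda_\varepsilon$ be its stabilizer in $\Lambda_i$. By Lemma \ref{preserved}, the groups $\Lambda_i$ and $F$ have the same orbits on the edges at $v_j$. Hence $\Lambda_i=\Lambda_\varepsilon F$, and $\Delta=\pr_i(\Lambda_\varepsilon)$ is vertex-transitive on $X_i$. The stabilizer of $v_i$ in $\Delta$ is $R=\pr_i(F\cap\Lambda_\varepsilon)$, and again $Q\leq R\leq P$.

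The group $\Lambda_j$ is transitive on the oriented thin edges of $X_j$, and on the oriented thick edges. So it contains an element $g_\varepsilon$ which inverts $\varepsilon$. This element interchanges the vertices $v$ and $g_\varepsilon v$ of the product, and hence normalizes their common stabilizer $F\cap\Lambda_\varepsilon$. By Lemma \ref{rigidity} and \eqref{between}, $\pr_i(g_\varepsilon)$ satisfies \eqref{central}. The group $\Lambda_j$ is generated by $F$ and the three elements $g_\varepsilon$. This proves the claim.

Since $P'=Q'\leq Q$, it follows from \eqref{central} that $K$ normalizes $Q$, centralizes $P'$, and acts trivially on $Q/P'$. Finally, $Q\neq1$, so Lemma \ref{moves} gives an element $a\in Q$ which interchanges the thick edges at $v_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{bound}]
Suppose that $|F_i|>\kappa^{3(n-1)}$, and take $K$ and $a$ as in Lemma \ref{secondcentre}. We show that $K$ is finite.

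Let $L$ be the stabilizer in $K$ of a thick edge at $v_i$. Then $K=L\cup La$. Since $a\in Z_2(K)$, a commutator $[[k_1,k_2],k_3]$ does not change when one of its entries is multiplied by $a$. Hence $\gamma_3(K)=\gamma_3(L)$. For $k\in L$ the commutator $[a,k]$ is central and has order at most $2$. Also $a^4=1$. Therefore
\[
(ka)^4=k^4a^4[a,k]^6=k^4,
\]
and $K^4=L^4$. Thus the subgroup
\[
W=\gamma_3(K)K^4=\gamma_3(L)L^4
\]
is characteristic both in $K$ and in $L$.

In the group $\pr_i(\Gamma)$, the subgroup $K$ is the pointwise stabilizer of the thin edge at $v_i$, and $L$ is the pointwise stabilizer of the chosen thick edge. The group $\pr_i(\Gamma)$ is generated by $K$ and by inversions of these two edges, which normalize $K$ and $L$, respectively. So $W$ is normal in a vertex-transitive group and fixes a vertex. Hence $W=1$.

It follows that $K$ is nilpotent, of exponent dividing $4$. Being finitely generated, it is finite. Thus $\pr_i(\Gamma)$ is discrete, which proves the first assertion. The second follows because $F$ embeds in $F_1\times\cdots\times F_n$.
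\end{proof}

\section{Fibre products of lattices and ascending chains}\label{sec5}

We construct the chains on products of graphs. The following lemma transfers them to trees and adjusts the valencies. Its first part is standard, and is used for the same purpose in \cite{CV}.

\begin{lemma}\label{lifting}
Let $X_1,\dots,X_n$ be connected regular graphs of valencies $d_1,\dots,d_n\geq 3$. Suppose that their product has a chain of irreducible lattices, each with $s$ vertex orbits. Then
\begin{enumerate}
\item $T_{d_1}\times\cdots\times T_{d_n}$ has such a chain;
\item $T_{e_1}\times\cdots\times T_{e_n}$ has such a chain whenever $e_i\geq d_i$ for all $i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Replace each lattice by the group of all lifts of its elements to the product of the universal covers. This preserves strict inclusions and the number of vertex orbits. It also preserves, up to isomorphism, the vertex stabilizers in the lattice and in each projection. This proves (1).

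To raise $d_i$ by one, replace $X_i$ by its Cartesian product with a single edge, and each lattice $\Gamma$ by $\Gamma\times\Z/2$. Repeating this and applying (1) proves (2).
\end{proof}

Regard $\Z$ as a line. We call its edges $\{2j,2j+1\}$ \emph{even}, and its other edges \emph{odd}. Let $D$ be the infinite dihedral group generated by the reflections $h\mapsto1-h$ and $h\mapsto3-h$. It preserves the two kinds of edges, and it is simply transitive on $\Z$.

\begin{definition}
Let $\alpha,\beta\geq1$. A connected graph $Y$ is \emph{graded of type} $(\alpha,\beta)$ if it is given a graph homomorphism $h:Y\to\Z$ such that each vertex lies on $\alpha$ edges with even image and $\beta$ edges with odd image. An automorphism $g$ of $Y$ is \emph{graded} if $h\circ g=\delta(g)\circ h$ for some $\delta(g)\in D$.

A lattice on $\mathbf X\times Y$, where $\mathbf X$ is a possibly empty product of graphs, is \emph{graded} if it acts on $Y$ by graded automorphisms.
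\end{definition}

Since $D$ is simply transitive, $\delta(g)$ is determined by the image of one vertex under $g$. We now give two examples of graded lattices.

\begin{lemma}\label{raduirreducible}
The lattice $G$ on $T_A\times T_B$ from Example \ref{radu} is irreducible. It is graded for a grading of $T_B$ of type $(2,1)$.
\end{lemma}

\begin{proof}
In each defining relation the letter $y$ occurs on both sides or on neither. So the edges of $T_B$ labelled $y$ form a $G$-invariant perfect matching. There is a homomorphism $h:T_B\to\Z$ which sends these edges to odd edges and all other edges to even edges. It is determined by its value at one vertex, and is therefore unique up to $D$. This proves the second assertion.

Put $u_0=xy$ and $u_1=zy$. All words in $u_0,u_1$ are reduced, and
\[
\begin{array}{lll}
au_0=u_0a, & bu_0=u_0c, & cu_0=u_1b,\\
au_1=u_1c, & bu_1=u_1a, & cu_1=u_0b.
\end{array}
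\]
These are the rules of the Bellaterra automaton, see \cite{N}. Let $s_l(g)$ be the sign of the permutation which $g\in\langle A\rangle$ induces on the words of length $l$ in $u_0,u_1$. Then $s_1(a)=1$ and $s_1(c)=-1$, while for $l\geq2$
\[
s_l(c)=s_{l-1}(b)^2=1,\qquad s_l(a)=s_{l-1}(a)s_{l-1}(c)=-1.
\]
So $ac$ is odd on every level.

If $ac$ is a single cycle on level $l$, then on level $l+1$ it is either a single cycle or a product of two cycles of equal length. The second permutation is even. By induction, $ac$ is a cycle of length $2^l$ on level $l$ for every $l$. Thus $ac$ fixes a vertex of $T_B$ and acts on $T_B$ with infinite order. Fact \ref{both} completes the proof.
\end{proof}

The second example is a trivalent version of the lamplighter towers in \cite[Sections 4 and 5]{CV}.

\begin{lemma}\label{tower}
There is a graded graph $\Lcal$ of type $(1,2)$ with a chain of graded vertex-transitive lattices $\Delta_0<\Delta_1<\cdots$. The vertex stabilizers of $\Delta_k$ have order $2^{2k+1}$.
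\end{lemma}

\begin{proof}
Let $V$ be the additive group of $\F_2(t)$, and put
\[
U_{2j}=U_{2j+1}=\{f\in V\mid \ord_0f\geq j,\ \ord_\infty f\geq-j\}.
\]
The subgroup $U_{2j+1}\cap U_{2j+2}$ has index $2$ in both $U_{2j+1}$ and $U_{2j+2}$, and $\bigcap_hU_h=0$. Subtracting principal parts at $0$ and $\infty$ shows that
\begin{equation}\label{principal}
V=\F_2[t,t^{-1}]+U_h\quad\text{for every }h.
\end{equation}
As $t^j\in U_{2j}$, the groups $U_h$ generate $V$.

The vertices of $\Lcal$ are the pairs $(h,f+U_h)$. Two of them are adjacent if their first coordinates differ by $1$ and their cosets meet. The group $V$ acts on $\Lcal$ by translations. The component which contains the line $(h,U_h)_{h\in\Z}$ is preserved by every $U_h$, and hence by $V$. So $\Lcal$ is connected, and it is graded of type $(1,2)$.

Let the reflections $h\mapsto1-h$ and $h\mapsto3-h$ act on $V$ by $f(t)\mapsto f(t^{-1})$ and $f(t)\mapsto tf(t^{-1})$, respectively. Then $\delta U_h=U_{\delta h}$ for all $\delta\in D$, so $V\rtimes D$ acts faithfully on $\Lcal$ by graded automorphisms. Define
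\[
M_k=(t+t^{-1})^{-k}\,\F_2[t,t^{-1}],\qquad\Delta_k=M_k\rtimes D.
\]
The groups $M_k$ are $D$-invariant and increase with $k$. By \eqref{principal}, each $\Delta_k$ is vertex-transitive. The stabilizer of $(0,U_0)$ is $M_k\cap U_0$, which has the basis $t^j(t+t^{-1})^{-k}$, $-k\leq j\leq k$.
\end{proof}

\begin{definition}
Let $Y,Y'$ be graded graphs of types $(\alpha,\beta)$ and $(\alpha',\beta')$. Consider the graph whose vertices are the pairs $(w,w')$ with $h(w)=h(w')$, two pairs being adjacent when they are adjacent in both coordinates. We fix one component of this graph and denote it by $Y*Y'$. It is graded of type $(\alpha\alpha',\beta\beta')$.

Let $\Gamma$ and $\Gamma'$ be graded lattices on $\mathbf X\times Y$ and $\mathbf X'\times Y'$. Their \emph{fibre product} $\Gamma*\Gamma'$ is the group of all pairs $(g,g')\in\Gamma\times\Gamma'$ which satisfy $\delta(g)=\delta(g')$ and preserve $Y*Y'$.
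\end{definition}

\begin{lemma}\label{fibre}
Suppose that $\Gamma$ and $\Gamma'$ are vertex-transitive. Then the following hold.
\begin{enumerate}
\item $\Gamma*\Gamma'$ is a graded vertex-transitive lattice on $\mathbf X\times\mathbf X'\times(Y*Y')$. Its vertex stabilizer is the direct product of vertex stabilizers of $\Gamma$ and $\Gamma'$.
\item $\Gamma*\Gamma'$ projects onto $\Gamma$ and onto $\Gamma'$.
\item If the projection of $\Gamma$ to $\Aut(Y)$ is non-discrete, then so is the projection of $\Gamma*\Gamma'$ to $\Aut(Y*Y')$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every edge of $Y$ at $w$ lifts to an edge at any vertex $(w,w')$. So $Y*Y'$ maps onto $Y$, and similarly onto $Y'$. In particular, $\Gamma*\Gamma'$ acts faithfully on the product.

Take two vertices of $\mathbf X\times\mathbf X'\times(Y*Y')$. Choose $g\in\Gamma$ which takes the image of the first in $\mathbf X\times Y$ to the image of the second, and choose $g'\in\Gamma'$ in the same way. The elements $\delta(g)$ and $\delta(g')$ agree at one integer, so they are equal. The pair $(g,g')$ takes one vertex of the component $Y*Y'$ into that component, so it lies in $\Gamma*\Gamma'$. This proves transitivity. Every $g$ and every $g'$ occurs in this way, because $Y*Y'$ maps onto $Y$ and $Y'$. This gives (2).

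An element which fixes a vertex of $Y$, or of $Y'$, has trivial image in $D$. The description of the stabilizers follows. It also follows that $(g,1)$ lies in $\Gamma*\Gamma'$, and fixes the vertex $(w,w')$ of $Y*Y'$, whenever $g\in\Gamma$ fixes $w$. Elements $g$ which act differently on $Y$ give pairs which act differently on $Y*Y'$. This proves (3).
\end{proof}

\begin{proposition}\label{chains}
\begin{enumerate}
\item $T_3\times T_4$ has a chain of irreducible vertex-transitive lattices.
\item $T_3\times T_3\times T_6$ has a chain of irreducible vertex-transitive lattices.
\item $T_3\times T_3$ has a chain of irreducible lattices with two vertex orbits.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemmas \ref{raduirreducible}, \ref{tower} and \ref{fibre}, the groups $G*\Delta_k$ are irreducible vertex-transitive lattices on $T_A\times(T_B*\Lcal)$. They increase with $k$, and their vertex stabilizers have order $2^{2k+1}$, so they form a chain. The graph $T_B*\Lcal$ has type $(2,2)$, and hence valency $4$.

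In the same way, the groups $(G*G)*\Delta_k$ form a chain of irreducible vertex-transitive lattices on $T_A\times T_A\times((T_B*T_B)*\Lcal)$. The last factor has type $(4,2)$, and hence valency $6$.

Finally, split each vertex of $T_B*\Lcal$ into two adjacent vertices, one carrying the two even edges and the other carrying the two odd edges. This gives a connected trivalent graph $Y$. The groups $G*\Delta_k$ act on $T_A\times Y$ with two vertex orbits. The vertex stabilizers, in these groups and in their projections, are unchanged.

The three assertions now follow from Lemma \ref{lifting}.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
The implication \eqref{m1} $\Longrightarrow$ \eqref{m2} is Theorem \ref{bound}, and \eqref{m2} $\Longrightarrow$ \eqref{m3} follows from Remark \ref{covolume}.

Take the direct product of the first chain of Proposition \ref{chains} with copies of $G$. For every even $n$ this gives a chain of irreducible vertex-transitive lattices on a product of $n$ trees, one of valency $4$ and the others of valency $3$. The second chain gives the same for every odd $n\geq3$, with $6$ in place of $4$. After reordering the factors, Lemma \ref{lifting}(2) shows that \eqref{m3} fails if $n$ is even and some $d_i\geq4$, and also if $n$ is odd and some $d_i\geq6$.
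\end{proof}

Corollary \ref{twotrees} is the case $n=2$, where the bound of Theorem \ref{bound} is $48^6$.

\begin{remark}
For $n\geq4$ the lattices just constructed are direct products. They are irreducible in the sense of Definition \ref{deflattice}, which is the sense used in Question \ref{CVquestion}. Unlike the examples of \cite{CV}, they have discrete projections to some proper sub-products. The negative answer given by Theorem \ref{bound} holds a fortiori for the stronger notion of irreducibility.
\end{remark}

\begin{thebibliography}{99}

\bibitem{BK} H. Bass and R. Kulkarni, \emph{Uniform tree lattices}, J. Amer. Math. Soc. \textbf{3} (1990), 843--902.

\bibitem{BM} M. Burger and S. Mozes, \emph{Lattices in product of trees}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{92} (2000), 151--194.

\bibitem{BM2} M. Burger and S. Mozes, \emph{Lattices in products of trees and a theorem of H. C. Wang}, Bull. Lond. Math. Soc. \textbf{46} (2014), 1126--1132.

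\bibitem{C} P.-E. Caprace, \emph{Finite and infinite quotients of discrete and indiscrete groups}, Groups St Andrews 2017 in Birmingham, London Math. Soc. Lecture Note Ser. \textbf{455}, Cambridge Univ. Press, 2019, 16--69.

\bibitem{CLB} P.-E. Caprace and A. Le Boudec, \emph{Bounding the covolume of lattices in products}, Compos. Math. \textbf{155} (2019), 2296--2333.

\bibitem{CV} P.-E. Caprace and J. Vast, \emph{Ascending chains of irreducible lattices, bi-reversible automata and affine arithmetic groups}, arXiv:2607.14856 (2026).

\bibitem{D} D. \v Z. Djokovi\'c, \emph{A class of finite group-amalgams}, Proc. Amer. Math. Soc. \textbf{80} (1980), 22--26.

\bibitem{DM} D. \v Z. Djokovi\'c and G. L. Miller, \emph{Regular groups of automorphisms of cubic graphs}, J. Combin. Theory Ser. B \textbf{29} (1980), 195--230.

\bibitem{Gla} Y. Glasner, \emph{A two-dimensional version of the Goldschmidt--Sims conjecture}, J. Algebra \textbf{269} (2003), 381--401.

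\bibitem{Glau} G. Glauberman, \emph{Isomorphic subgroups of finite $p$-groups. I}, Canad. J. Math. \textbf{23} (1971), 983--1022.

\bibitem{MN} D. Maru\v si\v c and R. Nedela, \emph{On the point stabilizers of transitive permutation groups with non-self-paired suborbits of length $2$}, J. Group Theory \textbf{4} (2001), 19--43.

\bibitem{N} V. Nekrashevych, \emph{Self-similar groups}, Math. Surveys Monogr. \textbf{117}, Amer. Math. Soc., 2005.

\bibitem{R} N. Radu, \emph{New simple lattices in products of trees and their projections}, Canad. J. Math. \textbf{72} (2020), 1624--1690.

\bibitem{S} C. C. Sims, \emph{Graphs and finite permutation groups}, Math. Z. \textbf{95} (1967), 76--86.

\bibitem{T1} W. T. Tutte, \emph{A family of cubical graphs}, Proc. Cambridge Philos. Soc. \textbf{43} (1947), 459--474.

\bibitem{T2} W. T. Tutte, \emph{On the symmetry of cubic graphs}, Canad. J. Math. \textbf{11} (1959), 621--624.

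\end{thebibliography}

\end{document}
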